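\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}

\title{Fusion rules determine general linear supergroups\\ at roots of unity and in positive characteristic}
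\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the category of finite-dimensional representations of $GL(m|n)$ in characteristic $p\geq5$ is the only tensor category generated by simple objects that has its fusion rules. The same holds, up to Galois conjugation, for the quantum supergroup of $\mathfrak{gl}_{m|n}$ when $q^2$ is a complex root of unity of order $e\geq4$. If $m-n$ is divisible by $p$, respectively $e$, we also assume that the generating object commutes with its dual. No braiding, fiber functor, highest weight structure or categorical action is assumed. The case $n=0$ extends the Kazhdan--Wenzl reconstruction theorem to modular representations and to non-semisimple quantum groups.
\end{abstract}

\section{Introduction}

Losev and Webster \cite{LW15} showed that a highest weight category with a compatible categorical action is determined by the tensor product of highest weight modules that it categorifies. Brundan, Losev and Webster \cite{BLW17} extended this to the $\mathfrak{sl}_\ZZ$-modules arising from category $\mathcal O$ for $\mathfrak{gl}_{m|n}$. Leonard \cite{Le17} added a semi-infinite wedge factor and deduced super duality. He also raised the prospect of applications to quantum supergroups at roots of unity.

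The arguments of \cite{BLW17,Le17} exhaust the Dynkin diagram by finite intervals, on which highest weight vectors are available. At a root of unity, or in characteristic $p$, the diagram is a cycle and the relevant modules have level zero. No such exhaustion exists.

In this paper we prove a uniqueness theorem in both of these settings, with the tensor product taking the place of the categorical action. Let $\cF_q$ be either the category of finite-dimensional modules over Lusztig's form of $U_q(\mathfrak{gl}_{m|n})$, with $q^2\in\mathbb C$ of order $e\geq4$, or the category of representations of $GL(m|n)$ in characteristic $e=p\geq5$. Its \emph{fusion rules} are the composition multiplicities $[L'\otimes L'':L]$ for simple modules, together with duality. Let $\cC$ be a tensor category over the same field with the same fusion rules, and let $X$ correspond to the natural module. If $m\equiv n \pmod e$, assume that $X\otimes X^*\cong X^*\otimes X$. Theorem~\ref{main} states:
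\begin{center}
\emph{the subcategory of $\cC$ generated by its simple objects is tensor equivalent to $\cF_{q'}$,}
\end{center}
where $q'$ is a Galois conjugate of $q$ in the first case and $q'=1$ in the second. Thus the fusion rules determine all extensions between simple modules, the associativity constraint, and the existence of a braiding. The proof does not require knowing the fusion rules explicitly.

The model for this statement is the theorem of Kazhdan and Wenzl \cite{KW93} on semisimple categories with the fusion rules of $SL_m$, which Tuba and Wenzl \cite{TW05} extended to braided categories of types $BCD$. Ph\`ung H\^o Hai \cite{Ha05} classified the comodule categories of Hecke symmetries away from roots of unity. At roots of unity, Skryabin \cite{Sk19} obtained equivalences between categories of polynomial comodules, assuming that the tensor powers satisfy a trivial source condition. These last two works start from a Hecke operator on a vector space. We know of no earlier reconstruction of the categories $\cF_q$ from their fusion rules, even for $n=0$.

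As in \cite{KW93}, we first produce an action of a Hecke algebra on $X^{\otimes d}$. In the semisimple case this action is determined by its character. Here it is not, and the main work is to identify the modules that occur. We show first that the Hecke parameter has the right order, and then, by a positivity argument with hook partitions, that the modules have the right composition factors. The key step passes from composition factors to isomorphism classes. The multiplicity module of a suitable Steinberg module is simple, so it is determined by its class, and in any given degree all the other multiplicity modules are summands of its restriction. This proves the analogue of Skryabin's condition. We finish by using Steinberg modules to split exact sequences, an idea taken from the theory of abelian envelopes \cite{BEO23,CEOP21}.

The extra assumption for $m\equiv n$ holds whenever $\cC$ is braided. It cannot be dropped for $GL(1|1)$, and we do not know whether it is needed when $m+n\geq3$. We do not treat $e\leq3$, or quantum groups over fields of positive characteristic.

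Section~\ref{comb} collects facts about Hecke algebras, and Section~\ref{catF} studies $\cF_q$. Section~\ref{uniq} contains the proof of the theorem. Section~\ref{cons} gives consequences, including the version for $SL_m$, and the example for $GL(1|1)$.

\medskip\noindent\textbf{Conventions.}
The field $\kk$ is algebraically closed. A tensor category is a locally finite, $\kk$-linear, rigid abelian monoidal category with $\End(\one)=\kk$, as in \cite{EGNO}. Functors are $\kk$-linear and modules are finite-dimensional. We write $\Gr$ for the Grothendieck group with basis the simple objects.

\section{Combinatorics}\label{comb}

For $u\in\kk^\times$, let $H_d(u)$ be the Hecke algebra with generators $T_1,\dots,T_{d-1}$, the braid relations, and $(T_i-u)(T_i+u^{-1})=0$. The trivial and sign modules are given by $T_i\mapsto u$ and $T_i\mapsto-u^{-1}$. Let $e(u)$ be the least $f\geq1$ with $1+u^2+\dots+u^{2(f-1)}=0$, or $\infty$ if there is none. Write $S^\lambda$ for the Specht modules and $\eta_i=(d-i,1^i)$ for the hook partitions of $d$.

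Suppose that $f=e(u)\geq3$. We use the following standard facts; see \cite{Ma99}, together with \cite{LLT96,Ar96} for (H1) and \cite{Pe71,Fa05} for (H3).
\begin{itemize}
\item[(H1)] The map $s_\lambda\mapsto[S^\lambda]$ identifies $\bigoplus_d\Gr(H_d(u))\otimes\mathbb Q$, under induction and restriction, with the quotient of the Hopf algebra of symmetric functions by the power sums $p_f,p_{2f},\dots$.
\item[(H2)] $H_d(u)$ is semisimple for $d<f$. For $d=f$, the trivial module is not projective, and each Specht module has the trivial and sign modules as composition factors at most once. An indecomposable projective module is then either a Specht module or filtered by $S^{\eta_i}$ and $S^{\eta_{i+1}}$ for some $i$.
\item[(H3)] If $f\nmid d$, the $S^{\eta_i}$ are simple and pairwise non-isomorphic. Blocks are determined by residue contents, so $S^{\eta_i}$ and $S^{\eta_{i+2}}$ then lie in different blocks.
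\item[(H4)] Simple modules are self-dual for the anti-involution fixing each $T_i$. So are modules induced from one-dimensional modules of parabolic subalgebras.
\end{itemize}

\begin{lemma}\label{hook}
Take $d\geq4$, an $H_d(u)$-module $M$, and $\nu\in\Gr(H_d(u))$. Suppose that $[M]$ and $\nu$ have the same restriction to every proper parabolic subalgebra. If $f\nmid d$, suppose also that there is no $i$ for which both $S^{\eta_i}$ and $S^{\eta_{i+2}}$ have positive coefficient in $\nu$. Then $[M]=\nu$.
\end{lemma}
\begin{proof}
The class $[M]-\nu$ is primitive. By (H1) it is zero if $f\mid d$, and otherwise equals $c\sum_i(-1)^i[S^{\eta_i}]$ for some $c\in\mathbb Q$. The coefficients of $[M]$ are non-negative. By (H3), $c<0$ would force $S^{\eta_0}$ and $S^{\eta_2}$ to have positive coefficient in $\nu$, and $c>0$ would force the same for $S^{\eta_1}$ and $S^{\eta_3}$.
\end{proof}

\section{Categories $\cF_q$}\label{catF}

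\subsection{Set up}

Fix $m\geq1$ and $n\geq0$ with $m+n\geq2$, and assume one of the following:
\begin{itemize}
\item[(a)] $\kk=\mathbb C$ and $q^2$ is a root of unity of order $e\geq4$;
\item[(b)] $\kk$ has characteristic $p\geq5$, $q=1$ and $e=p$.
\end{itemize}
In both cases $e(q)=e$. Let $U$ be Lusztig's integral form of the quantized enveloping superalgebra of $\mathfrak{gl}_{m|n}$, specialized at $q$; see \cite[\S2]{DLZ18}. Let $\cF=\cF_q$ be the category of $U$-supermodules that are sums of weight spaces with weights $\alpha=\sum\alpha_i\varepsilon_i\in\ZZ^{m+n}$. We require the $\alpha$-weight space to have parity $\alpha_{m+1}+\dots+\alpha_{m+n}$, and morphisms to be even. In case (b) this is the category of rational representations of $GL(m|n)$ with the same parity convention \cite{BK03}.

The category $\cF$ is a tensor category, graded by the \emph{degree} $\sum\alpha_i$. Its Grothendieck ring is commutative, since it embeds in a Laurent polynomial ring by characters. Let $V$ be the natural module. The simple module $D$ of highest weight $(e,\dots,e)$ is one-dimensional, and the flip maps $D\otimes M\to M\otimes D$ make it a central invertible object.

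\subsection{Polynomial modules}

Let $\cP_d\subset\cF$ consist of the modules whose weights have degree $d$ and non-negative coordinates, and put $\cP=\bigoplus_d\cP_d$. For each $M\in\cF$ we have $D^j\otimes M\in\cP$ for $j\gg0$. We use Schur--Weyl duality in the following form \cite[\S\S3--5]{DLZ18}; see also \cite{BK03}.
\begin{itemize}
\item[(P1)] $H_d(q)$ acts on $V^{\otimes d}$, compatibly with tensor products. The $\alpha$-weight space is induced from the parabolic subalgebra of type $\alpha$, using the trivial module on the first $m$ factors and the sign module on the others.
\item[(P2)] $U$ maps onto $\cS_d:=\End_{H_d(q)}(V^{\otimes d})$, and this identifies $\cP_d$ with the category of $\cS_d$-modules.
\end{itemize}
In particular, every object of $\cP_d$ is a subquotient of a sum of copies of $V^{\otimes d}$. Hence every object of $\cF$ is a subquotient of a sum of tensor products of copies of $V$ and $V^*$.

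For a simple $L\in\cP_d$ with projective cover $P$ in $\cP_d$, set
\[
Y_L:=\Hom(P,V^{\otimes d}).
\]
By (P2), $L\mapsto Y_L$ is a bijection onto the isomorphism classes of indecomposable summands of the $H_d(q)$-module $V^{\otimes d}$. These are the signed Young modules of \cite{Do01}. The dimension of the $\alpha$-weight space of $L$ is the multiplicity of $Y_L$ as a summand of the $\alpha$-weight space of $V^{\otimes d}$.

For $d<e$ we have $V^{\otimes d}=\bigoplus_\lambda S^\lambda\otimes L_\lambda$. Here $L_\lambda$ is simple if $\lambda_{m+1}\leq n$ and zero otherwise, and $L_\lambda\otimes V$ decomposes by Pieri's rule. Note that $L_{(d)}$, $L_{(1,1)}$ and $L_{(2,1)}$ are non-zero.

For $d=e$, the weight spaces of $V^{\otimes e}$ are projective except those of weight $e\varepsilon_i$, which are trivial or sign modules. So each $Y_L$ is projective, trivial or the sign module. There is a simple module $L^0$ with $Y_{L^0}$ trivial, and all of its weights have the form $e\varepsilon_i$.

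\begin{definition}
For a simple $L\in\cP_d$ with $d\leq e$, let $\mu_L$ be the sum of the Schur functions $s_\lambda$ over the factors $S^\lambda$ in the Specht filtration of $Y_L$ just described.
\end{definition}
Thus $\mu_L$ is a Schur function or, only when $d=e$, a sum $s_{\eta_i}+s_{\eta_{i+1}}$.

\subsection{Steinberg modules}

Take a multiple $c\geq0$ of $e$. Let $\ell=e$ in case (a), and let $\ell=p^r$ with $r\geq1$ in case (b). Define a weight $\lambda$ by
\[
\lambda_i=(\ell-1)(m-i)+n+c\quad(1\le i\leq m),\qquad \lambda_{m+j}=(\ell-1)(n-j)+c\quad(1\le j\leq n).
\]
Let $U_0\subset U$ be the Levi subalgebra of type $\mathfrak{gl}_m\oplus\mathfrak{gl}_n$, and let $U_\pm$ be the two parabolic subalgebras containing it. The simple $U_0$-module $N$ of highest weight $\lambda$ is a Steinberg module twisted by determinants. In case (a) it is projective \cite{APW91,An03}. In case (b) it is simple and projective over the $r$th Frobenius kernel of $GL_m\times GL_n$ \cite{Ja03}. Let $K=U\otimes_{U_+}N$ be the corresponding Kac module.

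By the PBW theorem, the weights of $K$ are obtained from those of $N$ by subtracting sums of distinct positive odd roots. So for each $i$, the least $i$th coordinate of a weight of $K$ is $c$.

\begin{proposition}\label{split}
The module $K$ is simple. Let $M\in\cF$, and in case (b) assume that all coordinates of all weights of $M$ exceed $c-\ell$. Then $M\cong K^{\oplus a}\oplus M'$ with $[M':K]=0$.
\end{proposition}
\begin{proof}
Let $\Omega^+$ and $\Omega^-$ be the products of all positive and all negative odd root vectors. Any non-zero submodule of $K$ contains $\Omega^-N$. Up to a unit, $\Omega^+\Omega^-$ acts on the highest weight vector by the product of the quantum integers
\[
[\lambda_i+\lambda_{m+j}+m+1-i-j]_q\qquad(1\le i\leq m,\ 1\le j\leq n).
\]
This is the usual typicality formula \cite{Zh93}; it holds over $\ZZ[q^{\pm1}]$. Each argument is $1$ modulo $e$, so the product is non-zero and $K$ is simple. In case (b) the same argument shows that $K$ is simple over the Frobenius kernel $G_r$ of $G=GL(m|n)$.

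The simple module $K^*$ is a quotient of $U\otimes_{U_-}N^*$, and so equals it by dimension. Its restriction to $U_+$ is therefore $U_+\otimes_{U_0}N^*$, and the tensor identity gives
\[
K\otimes K^*\cong U\otimes_{U_0}(N\otimes N^*).
\]
This module is projective in $\cF$ in case (a), and projective over $G_r$ in case (b). The same is true of $K$, which is a summand of $K\otimes K^*\otimes K$. Projective objects of a tensor category are injective, so case (a) is proved.

In case (b) we may assume that $M$ and $K$ have the same degree. The $K$-isotypic part of $M$ for $G_r$ splits off as a $G$-module, and is isomorphic to $K\otimes\Hom_{G_r}(K,M)$. The second factor is a module for $G/G_r$, a Frobenius twist of $GL_m\times GL_n$ \cite{Ku06}. Its weights have the form $\ell\nu$ with $\nu$ of degree $0$. The assumption on $M$ gives $c+\ell\nu_i>c-\ell$ for each $i$. Hence all $\nu_i\geq0$, so $\nu=0$, and the second factor is a trivial module.
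\end{proof}

\begin{corollary}\label{bigK}
For each $d$ there are $d'\geq0$ and a simple $K\in\cP_{d'+d}$ such that $Y_K$ is simple and $[V^{\otimes d'}\otimes L:K]>0$ for every simple $L\in\cP_d$.
\end{corollary}
\begin{proof}
Take $K$ as above with $c\geq d$, and with $\ell>c$ in case (b). By Proposition~\ref{split}, $K$ forms a semisimple block of $\cS_{d'+d}$. So $\End(Y_K)=\kk$ and $\Hom(Y_K,Y_L)=0$ for $L\not\cong K$. By (H4) and (P1), a simple quotient of $Y_K$ embeds in $V^{\otimes(d'+d)}$, and hence in some $Y_L$. The resulting non-zero map $Y_K\to Y_L$ must be an isomorphism, so $Y_K$ is simple.

For simple $L\in\cP_d$ we have $K\otimes L^*\in\cP_{d'}$, and $K$ is a composition factor of $(K\otimes L^*)\otimes L$. Every composition factor of $K\otimes L^*$ occurs in $V^{\otimes d'}$. This gives the last assertion.
\end{proof}

\section{Uniqueness}\label{uniq}

\subsection{Definitions and statement}

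\begin{definition}
A tensor category $\cC$ over $\kk$ \emph{has the fusion rules of $\cF_q$} if it is given with a bijection $L\mapsto L^\sharp$ from the simple objects of $\cF_q$ to those of $\cC$ which induces a ring isomorphism $\Gr(\cF_q)\cong\Gr(\cC)$ and commutes with left and right duals. We write $X=V^\sharp$. Let $\cC^\circ$ be the smallest full subcategory that contains the simple objects and is closed under sums, tensor products, duals and subquotients.
\end{definition}

One cannot hope to determine more than $\cC^\circ$. For example, $GL(m|n)\times\mathbb G_a$ has the same fusion rules as $GL(m|n)$.

\begin{theorem}\label{main}
Suppose that $\cC$ has the fusion rules of $\cF_q$. If $m\equiv n\pmod e$, suppose also that $X\otimes X^*\cong X^*\otimes X$. Then there is an equivalence of tensor categories
\[
\cF_{q'}\longrightarrow\cC^\circ,\qquad V\longmapsto X,
\]
where $q'$ is a Galois conjugate of $q$ in case (a), and $q'=1$ in case (b).
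\end{theorem}

We fix $\cC$ as in the theorem for the rest of this section.

\subsection{Multiplicity modules}

Let $\cC_d$ be the category of subquotients of finite sums of copies of $X^{\otimes d}$. It is equivalent to the module category of a finite-dimensional algebra \cite[2.14]{De90}. Its simple objects are the $L^\sharp$ with $L\in\cP_d$ simple. Let $P_L$ be the projective cover of $L^\sharp$ in $\cC_d$, and set
\[
M_L:=\Hom(P_L,X^{\otimes d}).
\]
This is an $\End(X^{\otimes d})$-module of dimension $[V^{\otimes d}:L]>0$. For $g\in\End(X^{\otimes d})$, the rank of $g$ on $M_L$ is $[\operatorname{im}g:L^\sharp]$. In particular, $g=0$ if it acts as zero on every $M_L$. Our strategy is to make the $M_L$ into Hecke algebra modules and identify them with the $Y_L$.

\begin{lemma}\label{res}
Let $L\in\cP_{d'+d''}$ be simple. As modules over $\End(X^{\otimes d'})\otimes\End(X^{\otimes d''})$,
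\[
M_L\cong\bigoplus_{L',L''}(M_{L'}\boxtimes M_{L''})^{\oplus[L'\otimes L'':L]},
\]
where $L'$ and $L''$ run over the simple objects of $\cP_{d'}$ and $\cP_{d''}$. The same formula holds for the $Y_L$.
\end{lemma}
\begin{proof}
The functor $(Z',Z'')\mapsto\Hom(P_L,Z'\otimes Z'')$ on $\cC_{d'}\times\cC_{d''}$ is exact in each variable. It is therefore represented by a projective object of $\cC_{d'}\boxtimes\cC_{d''}$, that is, by a sum of objects $P_{L'}\boxtimes P_{L''}$. Evaluating on simple objects gives the multiplicities. The same argument applies in $\cF$.
\end{proof}

\subsection{The Hecke action}

Write $\ev:X^*\otimes X\to\one$ and $\coev:\one\to X\otimes X^*$ for the duality maps. The left and right duals of $X$ are isomorphic, so there are also non-zero maps $\ev':X\otimes X^*\to\one$ and $\one\to X^*\otimes X$.

There is an isomorphism $\iota:X^*\otimes X\to X\otimes X^*$. This is assumed if $m\equiv n$. Otherwise $V\otimes V^*$ is the sum of $\one$ and the adjoint module, which is then simple. Both $X\otimes X^*$ and $X^*\otimes X$ have $\one$ as a subobject and as a quotient, so both are semisimple with the same factors.

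For $g\in\End(X^{\otimes d})$, define
\[
\rot(g)=(\ev\otimes1)(1\otimes g\otimes1)(1\otimes\coev):X^*\otimes X^{\otimes(d-1)}\longrightarrow X^{\otimes(d-1)}\otimes X^*.
\]
For $d=2$ this is a linear isomorphism $\End(X\otimes X)\cong\Hom(X^*\otimes X,X\otimes X^*)$. The maps $\iota$ and $\rot(1)=\coev\circ\ev$ are linearly independent, so $\dim\End(X\otimes X)\geq2$. Since $X\otimes X$ has just two composition factors, and these are not isomorphic,
\[
X\otimes X\cong L_{(2)}^\sharp\oplus L_{(1,1)}^\sharp .
\]
Let $a$ be the projection onto the second summand, and put $a_1=a\otimes1$ and $a_2=1\otimes a$ in $\End(X^{\otimes3})$.

\begin{lemma}\label{nondeg}
We have $a_1a_2\neq a_1a_2a_1$ and $a_2a_1\neq a_2a_1a_2$.
\end{lemma}
\begin{proof}
Write $\rot(a)=s\iota+t\coev\circ\ev$. Then $s\neq0$, since $a$ is not a scalar. So the kernel of $\rot(a)$ is $0$ or isomorphic to $\one$. By the zigzag identities,
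\[
\rot(a_1a_2)=(1\otimes\rot(a))(\rot(a)\otimes1),
\]
so every composition factor of the kernel of $\rot(a_1a_2)$ is $X$. If $a_1a_2=a_1a_2a_1$, then $\rot(a_1a_2)=\rot(a_1a_2)\circ(1\otimes a)$, and this kernel contains $X^*\otimes L_{(2)}^\sharp$. But $V^*\otimes L_{(2)}$ has the weight $2\varepsilon_1-\varepsilon_2$, so it has a composition factor other than $V$. This proves the first assertion. The second follows by reversing the tensor product of $\cC$, which preserves the hypotheses.
\end{proof}

By Pieri's rule, both $a_i$ act as $0$ on $M_{L_{(3)}}$, as $1$ on $M_{L_{(1,1,1)}}$ if this is present, and with rank one on the two-dimensional space $M_{L_{(2,1)}}$. Let $\gamma$ be the trace of $a_1a_2$ on this last space.

\begin{proposition}\label{hecke}
We have $\gamma\neq0$. Choose $u\in\kk^\times$ with $\gamma(u+u^{-1})^2=1$. Then $T=u-(u+u^{-1})a$ defines an action of $H_d(u)$ on $X^{\otimes d}$ for all $d$, and $e(u)\geq3$.
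\end{proposition}
\begin{proof}
If $\gamma=0$, then one of $a_1a_2$ and $a_2a_1$ is zero on $M_{L_{(2,1)}}$, since the $a_i$ have rank one there. In the first case $a_1a_2=a_1a_2a_1$ on every multiplicity module, and so in $\End(X^{\otimes3})$. This contradicts Lemma~\ref{nondeg}, and the second case is symmetric.

Next,
\[
a_1a_2a_1-\gamma a_1=a_2a_1a_2-\gamma a_2,
\]
because both sides act as $0$, $1-\gamma$ and $0$ on the three multiplicity modules, in the order listed. This is equivalent to the braid relation for $T$. The quadratic relation is clear, and $u+u^{-1}\neq0$ gives $e(u)\geq3$.
\end{proof}

\subsection{The parameter}

Put $f=e(u)$.

\begin{lemma}\label{low}
If $L\in\cP_d$ is simple and $d\leq\min(e,f)$, then $[M_L]$ is the image of $\mu_L$ in $\Gr(H_d(u))$.
\end{lemma}
\begin{proof}
This is clear for $d\leq2$, and for $L_{(3)}$ and $L_{(1,1,1)}$. The module $M_{L_{(2,1)}}$ is either the simple Specht module $S^{(2,1)}$, or has trivial and sign composition factors. In the second case $\gamma=1$, so $f=3$, and its class is again $[S^{(2,1)}]$.

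Let $d\geq4$. The proper parabolic subalgebras of $H_d(q)$ and $H_d(u)$ are semisimple. By induction and Lemma~\ref{res}, $[M_L]$ and the image of $\mu_L$ have the same restrictions to them. Lemma~\ref{hook} now applies: either $d=f$, or $H_d(u)$ is semisimple and $\mu_L$ does not involve both $s_{\eta_i}$ and $s_{\eta_{i+2}}$.
\end{proof}

\begin{proposition}\label{param}
We have $f=e$.
\end{proposition}
\begin{proof}
\emph{Suppose that $f>e$.} Then $H_e(u)$ is semisimple. Let $Z\subset X^{\otimes e}$ be the image of the idempotent for the trivial module. By Lemma~\ref{low}, the corresponding summand of $X^{\otimes(e-1)}$ is $W=L_{(e-1)}^\sharp$, so $Z$ is a summand of $W\otimes X$.

Again by Lemma~\ref{low}, $[Z:L^\sharp]$ is the coefficient of $s_{(e)}$ in $\mu_L$. This is $1$ if $Y_L$ is the trivial module or its projective cover, and $0$ otherwise. So $Z$ has length at most two and has $(L^0)^\sharp$ as a composition factor. Therefore $(L^0)^\sharp$ is a subobject or a quotient of $W\otimes X$. In either case, adjunction gives
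\[
[L^0\otimes V^*:L_{(e-1)}]>0.
\]
But $L_{(e-1)}$ has the weight $(e-2)\varepsilon_1+\varepsilon_2$, whereas the weights of $L^0\otimes V^*$ have the form $e\varepsilon_i-\varepsilon_j$. This is a contradiction.

\emph{Suppose that $f<e$.} Writing $|w|$ for the length of a permutation $w$, consider
\[
x_d=\sum_w u^{|w|}T_w,\qquad y_d=\sum_w(-u)^{-|w|}T_w
\]
in $H_d(u)$. We have $x_f^2=0$ and $x_f=\epsilon x_f\epsilon$, where $\epsilon$ is a primitive idempotent for the trivial module. For simple $L\in\cP_f$, the class $[M_L]$ is that of a Specht module by Lemma~\ref{low}, so $\dim\epsilon M_L\leq1$ by (H2). Hence $x_f$ acts as zero on $X^{\otimes f}$. Similarly $y_f$ acts as zero. On the other hand, $x_{f-1}$ and $y_2$ act non-trivially, because $L_{(f-1)}$ and $L_{(1,1)}$ are non-zero.

Define the partial trace $\tr:\End(X^{\otimes d})\to\End(X^{\otimes(d-1)})$ by
\[
\tr(g)=(1\otimes\ev')(g\otimes1)(1\otimes\coev).
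\]
It is a map of $\End(X^{\otimes(d-1)})$-bimodules. Let $\delta=\tr(1_X)$ and $\beta=\tr(T)$; both are scalars. For $g\in\End(X\otimes X)$ we have $\ev'\circ\rot(g)=\tr(g)\ev$. Choosing $g$ with $\rot(g)=\iota$ shows that $(\beta,\delta)\neq(0,0)$. From
\[
x_d=x_{d-1}(1+uT_{d-1}+u^2T_{d-1}T_{d-2}+\cdots)
\]
and its analogue for $y_d$, we obtain the following identities of endomorphisms:
\[
\tr(x_d)=\Big(\delta+\beta\sum_{k=1}^{d-1}u^{2k-1}\Big)x_{d-1},\qquad
\tr(y_d)=\Big(\delta-\beta\sum_{k=1}^{d-1}u^{1-2k}\Big)y_{d-1}.
\]
The first identity with $d=f$ gives $\delta=\beta u^{-1}$, so $\beta\neq0$. Now take the least $d$ for which $y_d$ acts as zero; then $3\leq d\leq f$. The second identity gives $\sum_{k=2}^{d-1}u^{1-2k}=0$. This sum has between $1$ and $f-2$ terms, which contradicts the definition of $f$.
\end{proof}

The condition on $u$ in Proposition~\ref{hecke} involves only $u^2$. In case (b), $e(u)=p$ forces $u^2=1$, so we may take $u=1$. In case (a) we may take $u=\sigma(q)$ for an automorphism $\sigma$ of $\mathbb C$. Twisting scalars by $\sigma$ shows that $\cF_u$ has the same fusion rules as $\cF_q$. We put $q'=u$ and replace $q$ by $q'$. From now on, $M_L$ and $Y_L$ are modules over the same algebra $H_d=H_d(q)$.

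\subsection{Signed Young modules}

\begin{proposition}\label{young}
For each $d$ there is a permutation $\pi$ of the simple objects of $\cP_d$ such that $M_L\cong Y_{\pi(L)}$ as $H_d$-modules.
\end{proposition}
\begin{proof}
We first show that $[M_L]=[Y_L]$ in all degrees. For $d\leq3$ this is Lemma~\ref{low}. For $d\geq4$, the two classes have the same restrictions to proper parabolic subalgebras, by induction and Lemma~\ref{res}. Since $Y_L$ is indecomposable, it lies in a single block. So (H3) and Lemma~\ref{hook} give $[M_L]=[Y_L]$.

Now fix $d$ and take $K$ as in Corollary~\ref{bigK}. Since $Y_K$ is simple and $[M_K]=[Y_K]$, we have $M_K\cong Y_K$. Restrict this isomorphism to the copy of $H_d$ on the last $d$ tensor factors. Lemma~\ref{res} gives
\[
\bigoplus_LM_L^{\oplus m_L}\cong\bigoplus_LY_L^{\oplus m_L},\qquad m_L=[V^{\otimes d'}\otimes L:K]>0,
\]
where $L$ runs over the simple objects of $\cP_d$. The right side has exactly $\sum m_L$ indecomposable summands, and each $M_L$ is non-zero. By the Krull--Schmidt theorem, each $M_L$ is therefore indecomposable and isomorphic to some $Y_{\pi(L)}$. Every $Y_L$ occurs, so $\pi$ is a permutation.
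\end{proof}

\subsection{The equivalence}

The following is a form of the universal property familiar from Nori's diagram categories.

\begin{lemma}\label{ext}
Let $H$ be a finite-dimensional algebra, $Y$ an $H$-module, and $\cS=\End_H(Y)$. Let $G$ and $G'$ be exact functors from $\cS$-modules to an abelian category. Every $H$-equivariant isomorphism $G(Y)\to G'(Y)$ extends uniquely to an isomorphism $G\to G'$.
\end{lemma}
\begin{proof}
Every $\cS$-module is a subquotient of a sum of copies of $Y$, which gives uniqueness.

For an $H$-module $Q$ and an object $Z$ with an action of $H$, a free presentation of $Q$ defines $\Hom_H(Q,Z)$ as a kernel. Exact functors commute with this construction. So we obtain isomorphisms
\[
\theta_Q:G(\Hom_H(Q,Y))\longrightarrow G'(\Hom_H(Q,Y)),
\]
natural in $Q$. The functor $\Hom_H(-,Y)$ is a duality from the summands of sums of copies of $Y$ onto the projective $\cS$-modules. Hence the $\theta_Q$ define an isomorphism $G\to G'$ on projective modules, and this extends to all modules by right exactness.

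The map $H\to Y^{\oplus\dim Y}$ given by a basis of $Y$ induces a surjection $\cS^{\oplus\dim Y}\to Y$. Naturality in $Q$ for this map shows that the extension agrees on $Y$ with $\theta_H$, the given isomorphism.
\end{proof}

\begin{proposition}\label{functor}
There is an exact faithful monoidal functor $F:\cF\to\cC$ with $F(V)=X$ that induces a bijection on isomorphism classes of simple objects.
\end{proposition}
\begin{proof}
Using $\bigoplus_LP_L$, identify $\cC_d$ with the modules over a basic algebra $B$. Then $X^{\otimes d}$ becomes $\bigoplus_LM_L$, with commuting actions of $B$ and $H_d$. Similarly, identify $\cP_d$ with the modules over the basic algebra $B'=\End_{H_d}(\bigoplus_LY_L)$, so that $V^{\otimes d}$ becomes $\bigoplus_LY_L$.

Proposition~\ref{young} gives a homomorphism $B\to B'$ matching the primitive idempotents indexed by $L$ and $\pi(L)$. Restriction along it is an exact faithful functor $F:\cP_d\to\cC_d$. This functor is bijective on simple objects and takes $V^{\otimes d}$ to $X^{\otimes d}$, compatibly with $H_d$.

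The functors $F(-)\otimes F(-)$ and $F(-\otimes-)$ on $\cP_{d'}\times\cP_{d''}$ are exact in each variable. Both take $(V^{\otimes d'},V^{\otimes d''})$ to $X^{\otimes(d'+d'')}$. Lemma~\ref{ext} for the algebra $H_{d'}\otimes H_{d''}$ gives an isomorphism between them. Its uniqueness statement, for three factors, shows that these isomorphisms are associative. Thus $F:\cP\to\cC$ is monoidal.

We claim that $F(D)$ is invertible. Write $F(D)=L^\sharp$. Tensoring with $D$ preserves simplicity, and $F$ is bijective on simple objects in each degree. So $L\otimes L'$ is simple for every simple $L'\in\cP$. Taking $L'=L^*\otimes D^j$ with $j\gg0$ shows that $L\otimes L^*\cong\one$. Hence $L^\sharp$ is invertible.

The category $\cF$ is obtained from $\cP$ by inverting the central object $D$. By the universal property of this localization \cite[\S2]{KKOP21}, $F$ extends to a monoidal functor on $\cF$, given by
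\[
F(M)=F(D)^{-j}\otimes F(D^j\otimes M)\qquad(j\gg0).
\]
This formula shows that $F$ is exact and faithful, and takes distinct simple objects to distinct simple objects. Finally, every simple object of $\cC$ is a composition factor of a tensor product of copies of $X$ and $X^*$, because the same is true in $\cF$. These tensor products lie in the image of $F$, so $F$ is surjective on simple objects.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We show that $F$ is full. Take $M_1,M_2\in\cF$ and put $M=M_2\otimes M_1^*$. Choose $K$ so that Proposition~\ref{split} applies to $K\otimes M$; in case (b) this holds once $\ell$ is large. Then
\[
\dim\Hom(FK,F(K\otimes M))\leq[F(K\otimes M):FK]=[K\otimes M:K]=\dim\Hom(K,K\otimes M).
\]
Since $F$ is faithful, it is bijective on $\Hom(K,K\otimes M)\cong\Hom(K\otimes M_1,K\otimes M_2)$.

Given $h:FM_1\to FM_2$, we can therefore write $1_{FK}\otimes h=F(g)$. Set
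\[
g'=(\ev_K\otimes1)(1\otimes g):K^*\otimes K\otimes M_1\longrightarrow M_2.
\]
Then $F(g')=h\circ F(\ev_K\otimes1)$. As $F$ is faithful, $g'$ vanishes on the kernel of the epimorphism $\ev_K\otimes1$. The induced map $M_1\to M_2$ is sent to $h$.

The image of $F$ is closed under subquotients. Indeed, a non-zero subobject of $FM$ contains a simple object $FL$, and the inclusion $FL\to FM$ comes from a map $L\to M$; now use induction on length, applied to $M/L$. The image contains all simple objects, so it contains $\cC^\circ$. It is contained in $\cC^\circ$ because $V$ and $V^*$ generate $\cF$.
\end{proof}

\section{Consequences}\label{cons}

\begin{corollary}
Consider pairs $(\cC,X)$ as in Theorem~\ref{main} with $\cC=\cC^\circ$, up to tensor equivalence preserving $X$. In case (b) there is exactly one such pair. In case (a) there are exactly $\varphi(e)/2$, where $\varphi$ is Euler's function.
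\end{corollary}
\begin{proof}
The scalar $\gamma$ is an invariant of the pair. The proof of Theorem~\ref{main} shows that it determines the pair. Its value for $\cF_{q'}$ is $(q'+q'^{-1})^{-2}$, which determines $q'^2$ up to inversion.
\end{proof}

For $n=0$ we can pass to $SL_m$, obtaining the non-semisimple counterpart of \cite{KW93}. Let $\overline{\cF}_q$ be the analogue of $\cF_q$ for $\mathfrak{sl}_m$. It is graded by $\ZZ/m$. For $\zeta\in\kk$ with $\zeta^m=1$, let $\overline{\cF}{}_q^{\,\zeta}$ be its twist by the $3$-cocycle $\zeta^{i\lfloor(j+k)/m\rfloor}$, where $0\leq i,j,k<m$.

\begin{corollary}
Let $\cC$ be generated by its simple objects and have the fusion rules of $\overline{\cF}_q$. If $e\mid m$, assume that $X\otimes X^*\cong X^*\otimes X$. Then $\cC$ is tensor equivalent to $\overline{\cF}{}_{q'}^{\,\zeta}$ for some $\zeta$ with $\zeta^m=1$ and some $q'$ as in Theorem~\ref{main}.
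\end{corollary}
\begin{proof}
The category $\cC$ is graded by $\ZZ/m$, with $X$ in degree $1$. Its $\ZZ$-graded cover $\bigoplus_{j\in\ZZ}\cC^{(j\bmod m)}$ is generated by simple objects and has the fusion rules of $\cF_q$ for $(m|0)$. By Theorem~\ref{main}, the cover is equivalent to $\cF_{q'}$.

The copy of $\one$ in degree $m$ corresponds to the determinant. It carries a half-braiding whose value on itself is trivial, and $\cC$ is recovered by trivializing the determinant along this half-braiding. Two such half-braidings differ by a monoidal automorphism of the identity functor. This is a scalar $\zeta$ on $V$, and hence $\zeta^j$ in degree $j$, so $\zeta^m=1$. Twisting $\overline{\cF}_{q'}$ by the cocycle above changes its half-braiding by $\zeta^{\pm1}$. So these twists realize all possibilities.
\end{proof}

\begin{example}
The extra assumption in Theorem~\ref{main} cannot be dropped for $GL(1|1)$ in case (b). Let $x$ and $y$ be the positive and negative odd root vectors of $\mathfrak g=\mathfrak{gl}_{1|1}$, and put $z=[x,y]$. The elements $x\otimes x$ and $z\otimes x-x\otimes z$ span a submodule $\mathfrak u\subset\mathfrak g\otimes\mathfrak g$. Form the smash product of the distribution algebra of $GL(1|1)$ with the tensor algebra on $\mathfrak u$. This is a Hopf superalgebra, with $\Delta(w)=w\otimes1+1\otimes w+\bar w$ for $w\in\mathfrak u$, where $\bar w$ is $w$ regarded as an element of $\mathfrak g\otimes\mathfrak g$. Let $\cC$ consist of its weight modules whose composition factors are killed by $\mathfrak u$.

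Take simple modules $L,L'\in\cF$. If either is one-dimensional, then $\mathfrak u$ kills $L\otimes L'$. Otherwise both are two-dimensional. A direct calculation shows that $\mathfrak u$ then kills the submodule generated by the highest weight vector of $L\otimes L'$, and maps $L\otimes L'$ into that submodule. So $\cC$ is a tensor category with the fusion rules of $\cF$. However, $x\otimes x$ acts non-trivially on $X\otimes X$. Hence $X\otimes X$ is not semisimple, and the conclusion of the theorem fails.
\end{example}

\end{document}
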